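\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\Ce}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\I}{\mathcal I}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator*{\essinf}{ess\,inf}

\begin{document}

\title[Ces\`aro spaces and Diening's problem]{Ces\`aro spaces and the maximal operator. Diening's problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Diening proved that the Hardy--Littlewood maximal operator is bounded on a reflexive variable Lebesgue space if and only if the operators of averaging over disjoint cubes are uniformly bounded there. He left open whether the same holds for Musielak--Orlicz spaces. We show that it does not, in every dimension, already for the function $t^s+a(x)t^r$ with arbitrary $1<r<s<\infty$. The example is built from an abstract Ces\`aro space over a nested sequence of sets. We also determine how much is lost. On an $r$-convex and $s$-concave space with Diening's condition the maximal operator has norm $O(N^{1/r-1/s})$ on functions with $N$ values, and our space attains this order. The same construction shows that the maximal operator and the Riesz transforms do not preserve the John--Nirenberg spaces $JN_q$.
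\end{abstract}

\maketitle

\section{Introduction}

In 1972 Muckenhoupt \cite{Mu72} proved that the Hardy--Littlewood maximal operator $M$ is bounded on $L^p(w)$, $1<p<\infty$, exactly when the operators of averaging over one cube are uniformly bounded on this space. Ten years later Kerman and Torchinsky \cite{KT82} obtained a corresponding theorem for weighted Orlicz classes. If the growth of the norm varies from point to point, one cube is no longer enough, and in 2005 Diening \cite{Di05} replaced it by an arbitrary family of disjoint cubes. The resulting condition $\A$ is necessary for the boundedness of $M$, and it passes from a space $X$ to its K\"othe dual $X'$. For $X=L^{p(\cdot)}(\R^n)$ with $1<\inf p\le\sup p<\infty$ Diening showed that
\begin{equation}\label{three}
M\colon X\to X\quad\Longleftrightarrow\quad M\colon X'\to X'\quad\Longleftrightarrow\quad X\in\A .
\end{equation}
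His paper deals with general Musielak--Orlicz spaces $L^\varphi$, but for them he needed a stronger hypothesis, and the sufficiency of $\A$ was left open (see also \cite[Chapter 5]{DHHR11}). Some restriction is needed, since $L^1\in\A$. The natural one is the $\Delta_2$-condition for $\varphi$ and for its conjugate or, for a general lattice, $r$-convexity and $s$-concavity with $1<r\le s<\infty$. Nieraeth \cite{Ni24} studied condition $\A$ in this generality, under the name $A_{\rm strong}$, and asked how much of \eqref{three} survives. In 2026 Lerner \cite{Le26} proved that the first equivalence does. To the best of our knowledge the second one has remained undecided, both for lattices and for Musielak--Orlicz spaces. We refer to this question as Diening's problem.

We solve the problem in the negative, for every pair $r<s$, and we find the exact size of the failure. Our setting comes from the work of Le\'snik and Maligranda \cite{LM15} on the duality of abstract Ces\`aro spaces, which rests on two principles. The first, going back to Sinnamon \cite{Si03}, is that a Ces\`aro norm sees only the integrals of a function over a chain of sets, so that estimates can be transferred to monotone functions on the dual side. We take a chain of Cantor type, for which averaging over disjoint cubes can increase these integrals only by a summable amount. This gives the counterexample. The second principle, which in \cite{LM15} is derived from ideas of Bennett \cite{Be96} and Curbera--Ricker \cite{CR13}, is that averaging twice gains a logarithm. A similar gain appears in the proof of the matching upper estimate.

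Section 2 contains the notation, the construction of our Ces\`aro spaces and their elementary properties. In Section 3 we prove the upper estimate, valid for all spaces in $\A$ (Theorem \ref{thm:upper}). In Section 4 we show that all our spaces belong to $\A$, while $M$ is bounded on them only in the trivial case (Theorem \ref{thm:ces}). Section 5 gives the solution of Diening's problem (Theorem \ref{thm:MO} and Corollary \ref{cor:dich}).

In Section 6 we apply the construction to another open question, namely whether $M$ and the Riesz transforms act on the John--Nirenberg spaces (Theorem \ref{thm:JN}). In the Appendix we show that the coefficient in the counterexample may be chosen smooth and bounded.

\section{Definitions and basic facts}

All cubes are half-open and have sides parallel to the axes. The side length of $Q$ is $\ell(Q)$, and distances are measured in the maximum norm. We write $\av{f}_E=|E|^{-1}\int_Ef$ and $Mf(x)=\sup_{Q\ni x}\av{|f|}_Q$. The letters $c,C$ denote positive constants which may depend on the dimension, the exponents and the space. A {\it packing} is a family $\pi$ of pairwise disjoint cubes, and its {\it averaging operator} is
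$$
T_\pi f=\sum_{Q\in\pi}\av{|f|}_Q\,\chi_Q .
$$

By a {\it space} we mean a Banach ideal space $X\subset L^1_{\rm loc}(\R^n)$ which has the Fatou property and contains the characteristic functions of cubes. Then $X''=X$ with equal norms. We write $X\in\A$ if
$$
[X]=\sup_\pi\|T_\pi\|_{X\to X}<\infty .
$$
Since $T_\pi f\le Mf$, this is necessary for the boundedness of $M$. Since $\int |g|\,T_\pi f=\int |f|\,T_\pi g$, we have $[X']=[X]$.

A lattice is {\it $r$-convex}, respectively {\it $s$-concave}, if for all finite families
$$
\Big\|\Big(\sum|f_i|^r\Big)^{1/r}\Big\|\le C\Big(\sum\|f_i\|^r\Big)^{1/r},\quad\text{resp.}\quad
\Big(\sum\|f_i\|^s\Big)^{1/s}\le C\Big\|\Big(\sum|f_i|^s\Big)^{1/s}\Big\| .
$$
If this is required only for disjointly supported $f_i$, we speak of an {\it upper $r$-estimate} and a {\it lower $s$-estimate}. The {\it $r$-convexification} of a lattice $Z$, $r\ge1$, has the norm $\||f|^r\|_Z^{1/r}$. It is $r$-convex, and it is $pr$-concave when $Z$ is $p$-concave (see \cite[Section 1.d]{LT79}). The {\it Musielak--Orlicz space} $L^\varphi$ has the norm $\inf\{\lambda>0:\int\varphi(x,|f(x)|/\lambda)\,dx\le1\}$.

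We now construct the chain of sets. Put $L_k=2^{k+4}$, $\I_0=\{[0,1)^n\}$ and $\ell_0=1$. For $k\ge1$ divide each cube of $\I_{k-1}$ into $L_k^n$ congruent cubes, called {\it $k$-cells}, of side $d_k=\ell_{k-1}/L_k$. Let $\I_k$ consist of the cubes of side $\ell_k=d_k/L_k$ which are concentric with the $k$-cells. Put
$$
\Omega_k=\bigcup_{I\in\I_k}I,\qquad m_k=|\Omega_k|=L_k^{-n}m_{k-1}.
$$
Thus $\Omega_k$ occupies a small part of $\Omega_{k-1}$, but is spread over it very evenly. For $I\in\I_k$, $k\ge1$, let $I^+=I+(\ell_k,0,\dots,0)$, and let $\Omega_k^+$ be the union of these cubes. Both $I$ and $I^+$ lie in the same $k$-cell, at distance at least $d_k/3$ from its complement. In particular,
\begin{equation}\label{plus}
\Omega_k^+\subset\Omega_{k-1}\setminus\Omega_k,\qquad|\Omega_k^+|=m_k .
\end{equation}

Let $1<p<\infty$, $1/p+1/q=1$ and $h_k=m_k^{-1/q}$. The (weighted) {\it Ces\`aro operator} of the chain is
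$$
\Ce F=\big(m_k^{1/p}\av{F}_{\Omega_k}\big)_{k\ge1}=\Big(h_k\int_{\Omega_k}F\Big)_{k\ge1}.
$$
Here $\Omega_k$ plays the role which the interval $[0,m_k]$ has in \cite{LM15}. Monotone functions relative to general chains of sets were studied in \cite{SS24}. The adjoint of $\Ce$ takes a nonnegative sequence $(c_k)$ to the monotone function $\sum c_kh_k\chi_{\Omega_k}$. Of special importance will be
\begin{equation}\label{a}
a=\sum_{k\ge1}h_k\chi_{\Omega_k},
\end{equation}
which belongs to $L^t$ for $1\le t<q$, because $\sum m_k^{1/t-1/q}<\infty$.

Finally, let $1\le r<s<\infty$ and $p=s/r$. Let $Y$ be a Banach ideal sequence space with the Fatou property and with $\|y\|_Y\le\|y\|_{\ell^1}$. We define $X_{r,s}(Y)$ by the norm
\begin{equation}\label{norm}
\|f\|=\big(\|f\|_{L^s}^r+\|\Ce(|f|^r)\|_Y\big)^{1/r}.
\end{equation}
This is the $r$-convexification of the intersection of $L^p$ with the abstract Ces\`aro space $\{F:\Ce|F|\in Y\}$.

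\begin{theorem}\label{thm:basic}
$X=X_{r,s}(Y)$ is an $r$-convex space. Moreover,
\begin{itemize}
\item[$(a)$] if $Y$ is $p$-concave, then $X$ is $s$-concave;
\item[$(b)$] if $\ell^p\hookrightarrow Y$, then $X=L^s$;
\item[$(c)$] if $Y=\ell^1$, then $X=L^\varphi$ with $\varphi(x,t)=t^s+a(x)t^r$.
\end{itemize}
In $(b)$ and $(c)$ the norms are equivalent.
\end{theorem}

\begin{proof}
The functional $\|F\|_Z=\|F\|_{L^p}+\|\Ce|F|\|_Y$ is a lattice norm with the Fatou property, hence a complete one. It is finite on characteristic functions of cubes because $\sum m_k^{1/p}<\infty$. This gives the first statement.

(a) By the Minkowski inequality, $(\sum(\Ce|F_i|)^p)^{1/p}\le\Ce\big((\sum|F_i|^p)^{1/p}\big)$ coordinatewise. Hence $Z$ is $p$-concave.

(b) Put $\gamma_j=\|F\chi_{\Omega_j\setminus\Omega_{j+1}}\|_{L^p}$. The H\"older inequality gives
$$
(\Ce|F|)_k\le\sum_{j\ge k}(m_j/m_k)^{1/q}\gamma_j\le\sum_{i\ge0}2^{-i/q}\gamma_{k+i}.
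$$
Therefore $\|\Ce|F|\|_{\ell^p}\le C\|F\|_{L^p}$ and $Z=L^p$.

(c) We have $\|\Ce(|f|^r)\|_{\ell^1}=\int|f|^ra$. If the larger of the numbers $\int|f|^s$ and $\int|f|^ra$ equals $1$, then both the norm \eqref{norm} and the norm of $f$ in $L^\varphi$ lie between $1$ and $2$.
\end{proof}

\section{The maximal operator under condition $\A$}

It is known that condition $\A$ implies the weak type inequality $\lambda\|\chi_{\{Mf>\lambda\}}\|_X\le C\|f\|_X$ (see \cite{DHHR11}, \cite{Ni24}). With an upper estimate one can say considerably more.

\begin{theorem}\label{thm:upper}
Let $X\in\A$ satisfy an upper $r$-estimate, $1<r<\infty$. For $f\in X$ put $E_j=\{2^j<|f|\le2^{j+1}\}$. Then
\begin{equation}\label{upper1}
\|Mf\|_X\le C\Big(\sum_{j\in\mathbb Z}2^{jr}\|\chi_{E_j}\|_X^r\Big)^{1/r}.
\end{equation}
If $X$ also satisfies a lower $s$-estimate, $r\le s<\infty$, and $|f|$ takes at most $N$ nonzero values, then
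\begin{equation}\label{upper2}
\|Mf\|_X\le CN^{1/r-1/s}\|f\|_X .
\end{equation}
If $s=r$, then $M$ is bounded on $X$.
\end{theorem}

The proof needs an improvement of the weak type inequality on characteristic functions. Diening \cite{Di05} found a self-improvement of this kind for Musielak--Orlicz spaces. Our argument uses an analogue of the inequality $Cf(x/u)\le\frac{u}{\ln u}\,CCf(x)$, $u>1$, proved in \cite{LM15} for the classical Ces\`aro operator $C$. For the maximal operator the logarithmic gain goes back to Stein \cite{St69}, and the final iteration is in the spirit of Lerner and P\'erez \cite{LP07}.

\begin{lemma}\label{lem:gain}
If $X\in\A$ satisfies an upper $r$-estimate with $r>1$, then there is $0<\theta<1$ such that
$$
\|\chi_{\{M\chi_E>\lambda\}}\|_X\le C\lambda^{-\theta}\|\chi_E\|_X\quad\text{for all }\chi_E\in X\text{ and }0<\lambda\le1 .
$$
\end{lemma}

\begin{proof}
There are $3^n$ dyadic lattices such that $M$ is at most a dimensional constant times the largest of their maximal operators (see \cite{LN19}). So it suffices to treat the maximal operator $M^\D$ of one lattice $\D$. By the Fatou property we may assume that $|E|<\infty$.

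Let $\beta=2^{n+1}$, $E^{(0)}=E$ and $E^{(k)}=\{M^\D\chi_E>\beta^{-k}\}$ for $k\ge1$. These sets increase, up to null sets, and have finite measure. For $k\ge1$ the set $E^{(k)}$ is the union of the packing $\pi_k$ of maximal cubes $P\in\D$ with $\av{\chi_E}_P>\beta^{-k}$. Maximality gives $\av{\chi_E}_P\le\frac12\beta^{1-k}$. Hence
\begin{equation}\label{weak}
\|\chi_{E^{(k)}}\|_X\le\beta^k\|T_{\pi_k}\chi_E\|_X\le[X]\beta^k\|\chi_E\|_X,
\end{equation}
and for each $Q\in\D$ which is not strictly contained in a cube of $\pi_k$,
\begin{equation}\label{twosided}
2\beta^{k-1}|E\cap Q|\le|E^{(k)}\cap Q|\le\beta^k|E\cap Q| .
\end{equation}

Fix $K\ge2$ and put $g=\sum_{k=1}^K\beta^{-k}\chi_{E^{(k)}\setminus E^{(k-1)}}$. If $Q\in\pi_K$, then \eqref{twosided} applies for all $1\le k\le K$ and gives $|(E^{(k)}\setminus E^{(k-1)})\cap Q|\ge\beta^{k-1}|E\cap Q|$. Thus the second averaging gains the factor $K$:
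$$
T_{\pi_K}g\ge\frac K\beta\,T_{\pi_K}\chi_E\ge K\beta^{-K-1}\chi_{E^{(K)}} .
$$
On the other hand, $\|g\|_X\le CK^{1/r}\|\chi_E\|_X$ by \eqref{weak} and the upper estimate. It follows that $\|\chi_{E^{(K)}}\|_X\le CK^{1/r-1}\beta^{K+1}\|\chi_E\|_X$. Since $r>1$, we can fix $K$, independent of $E$, so large that
\begin{equation}\label{half}
\|\chi_{E^{(K)}}\|_X\le\tfrac12\beta^{K-1}\|\chi_E\|_X .
\end{equation}

Next, $E^{(k+K-1)}\subset(E^{(k)})^{(K)}$ for $k\ge1$. Indeed, let $Q\in\D$ and $\av{\chi_E}_Q>\beta^{-(k+K-1)}$. Either $Q\subset E^{(k)}$, or \eqref{twosided} applies, and in both cases $\av{\chi_{E^{(k)}}}_Q>\beta^{-K}$. Using \eqref{half} for the sets $E^{(k)}$ and \eqref{weak} for $k=1$ we obtain
$$
\|\chi_{E^{(1+i(K-1))}}\|_X\le[X]\,\beta\,\big(\tfrac12\beta^{K-1}\big)^i\|\chi_E\|_X,\qquad i\ge0 .
$$
This is the assertion, with $\theta$ defined by $\beta^{\theta(K-1)}=\frac12\beta^{K-1}$.
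\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Put $\alpha_j=2^j\|\chi_{E_j}\|_X$ and assume that $\alpha\in\ell^r$. Choose $\theta<\gamma<1$ and let $c_0=1+2\sum_{m\ge0}2^{m(1-1/\gamma)}$. For every $i\in\mathbb Z$ we have
$$
Mf\le2^i+\sum_{m\ge0}2^{i+m+1}M\chi_{E_{i+m}} .
$$
Therefore the set $G_i=\{Mf>c_02^i\}$ is covered by the sets $\{M\chi_{E_{i+m}}>2^{-m/\gamma}\}$, $m\ge0$. By Lemma \ref{lem:gain},
$$
2^i\|\chi_{G_i}\|_X\le C\sum_{m\ge0}2^{-m(1-\theta/\gamma)}\alpha_{i+m}.
$$
So the sequence on the left has $\ell^r$-norm at most $C\|\alpha\|_{\ell^r}$. In particular $Mf<\infty$ a.e., and $Mf\le c_0\sum_i2^{i+1}\chi_{G_i\setminus G_{i+1}}$. The upper estimate and the Fatou property give \eqref{upper1}.

A lower $s$-estimate yields $\|\alpha\|_{\ell^s}\le C\|f\|_X$, which settles the case $s=r$. If $|f|$ takes at most $N$ nonzero values, then $\alpha$ has at most $N$ nonzero terms, and \eqref{upper2} follows from the H\"older inequality.
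\end{proof}

\section{Averaging on Ces\`aro spaces}

We return to the spaces \eqref{norm}. For them condition $\A$ holds regardless of the choice of $Y$.

\begin{theorem}\label{thm:ces}
Let $1\le r<s<\infty$, $p=s/r$ and $X=X_{r,s}(Y)$. Then $X\in\A$. Moreover, the following are equivalent:
\begin{itemize}
\item[$(i)$] $M$ is bounded on $X$;
\item[$(ii)$] $M$ is bounded on $X'$;
\item[$(iii)$] $\ell^p\hookrightarrow Y$;
\item[$(iv)$] $X=L^s$.
\end{itemize}
\end{theorem}

We begin with the geometry. A cube which carries mass across the boundary of $\Omega_k$ either meets $\Omega_k$ only in a thin layer, or uses up a proportional part of all later sets $\Omega_j$. In a packing that part cannot be used again. A related mechanism appears in the example of Dafni, Hyt\"onen, Korte and Yue \cite{DHKY18} mentioned in Section 6.

For $k\ge1$ let $B_k$ be the set of points which belong to some $I\in\I_k$ and lie within distance $3d_{k+1}$ of the complement of $I$. Then
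\begin{equation}\label{layer}
|B_k|\le6n\,m_k/L_{k+1}.
\end{equation}

\begin{lemma}\label{lem:geo}
Let $Q$ be a cube and $k\ge1$.
\begin{itemize}
\item[$(a)$] If $\ell(Q)\ge d_k/3$, or if $Q\not\subset\Omega_{k-1}$, then $\av{\chi_{\Omega_k}}_Q\le(7/L_k)^n$.
\item[$(b)$] If $Q\not\subset\Omega_k$, then for every $j\ge k$
$$
\frac{|Q\cap(\Omega_k\setminus B_k)|}{m_k}\le3^n\,\frac{|Q\cap\Omega_j|}{m_j}.
$$
\end{itemize}
\end{lemma}

\begin{proof}
(a) If $\ell(Q)\ge d_k/3$, then all $k$-cells which meet $Q$ lie in the concentric cube of side $7\ell(Q)$, and $\Omega_k$ has density $L_k^{-n}$ in each of them. If $Q\not\subset\Omega_{k-1}$ and $Q$ meets some $I\in\I_k$, then $Q$ also meets the complement of the cell of $I$. So again $\ell(Q)\ge d_k/3$.

(b) Put $d=d_{k+1}$, and let $I\in\I_k$ be such that $Q$ contains a point of $I\setminus B_k$. Since $Q\not\subset I$, we have $\ell(Q)>3d$. Hence every side of the box $Q\cap I$ has length at least $3d$. An interval of length $u\ge3d$ contains whole intervals of a grid of mesh $d$ of total length at least $u-2d\ge u/3$. So the $(k+1)$-cells contained in $Q\cap I$ have total measure at least $3^{-n}|Q\cap I|$. In each of them $\Omega_j$ has density $m_j/m_k$. Thus $|Q\cap I|/m_k\le3^n|Q\cap I\cap\Omega_j|/m_j$, and it remains to sum over $I$.
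\end{proof}

The main estimate is made on the dual side, for the monotone function \eqref{a}. For a cube $Q$ let $k(Q)$ be the least $k\ge1$ with $Q\not\subset\Omega_k$. For a packing $\pi$ put
$$
H_\pi=\sum_{Q\in\pi}\Big(\sum_{k\ge k(Q)}h_k\av{\chi_{\Omega_k}}_Q\Big)\chi_Q .
$$
Then $T_\pi a\le a+H_\pi$. Although $a\notin L^q$, the error term always belongs to $L^q$.

\begin{proposition}\label{prop:H}
There is $\Gamma=\Gamma(n,q)$ such that $\|H_\pi\|_{L^q}\le\Gamma$ for every packing $\pi$.
\end{proposition}

\begin{proof}
We may assume that $\pi$ is finite. Write $H_\pi=H'+\sum_{k\ge2}H_k$, where
$$
H'=\sum_{Q\in\pi}h_{k(Q)}\av{\chi_{\Omega_{k(Q)}}}_Q\,\chi_Q,\qquad
H_k=h_k\sum_{Q\in\pi,\ k(Q)<k}\av{\chi_{\Omega_k}}_Q\,\chi_Q .
$$
If $k(Q)<k$, then $Q\not\subset\Omega_{k-1}$. By Lemma \ref{lem:geo}(a),
$$
\|H_k\|_{L^q}^q=\frac1{m_k}\sum_{k(Q)<k}\av{\chi_{\Omega_k}}_Q^{q-1}\,|Q\cap\Omega_k|\le(7/L_k)^{n(q-1)} .
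$$
So $\sum_k\|H_k\|_{L^q}\le C$. To estimate $H'$, fix $j\ge\max_{Q\in\pi}k(Q)$. By Lemma \ref{lem:geo}(b), the disjointness of the cubes and \eqref{layer},
\begin{align*}
\|H'\|_{L^q}^q\le\sum_{Q\in\pi}\frac{|Q\cap\Omega_{k(Q)}|}{m_{k(Q)}}
&\le3^n\sum_{Q\in\pi}\frac{|Q\cap\Omega_j|}{m_j}+\sum_{k\ge1}\frac{|B_k|}{m_k}\\
&\le3^n+6n\sum_{k\ge1}L_{k+1}^{-1}.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ces}]
Let $f\in X$ and $F=|f|^r$, so that $\|F\|_{L^p}=\|f\|_{L^s}^r$. Separating the cubes of $\pi$ which lie in $\Omega_k$ from the others we get
$$
(\Ce T_\pi F)_k\le(\Ce F)_k+\varepsilon_k,\qquad
\varepsilon_k=h_k\sum_{Q\in\pi,\ k(Q)\le k}\av{\chi_{\Omega_k}}_Q\int_QF .
$$
By Proposition \ref{prop:H},
$$
\|\varepsilon\|_Y\le\sum_k\varepsilon_k=\int FH_\pi\le\Gamma\|f\|_{L^s}^r .
$$
Since $(T_\pi f)^r\le T_\pi F$ and $T_\pi$ is a contraction on $L^s$, we arrive at
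\begin{equation}\label{Abound}
\|T_\pi f\|^r\le(1+\Gamma)\|f\|_{L^s}^r+\|\Ce F\|_Y\le(1+\Gamma)\|f\|^r .
\end{equation}
Thus $X\in\A$.

Theorem \ref{thm:basic}(b) gives $(iii)\Rightarrow(iv)$. As $1<s<\infty$, condition $(iv)$ implies $(i)$ and $(ii)$. It remains to derive $(iii)$ from either of $(i)$ and $(ii)$. For $f,g\ge0$ put
$$
Sf=\sum_{k\ge1}\sum_{I\in\I_k}\av{f}_{I^+}\,\chi_{I\setminus\Omega_{k+1}},\qquad
S^*g=\sum_{k\ge1}\sum_{I\in\I_k}\Big(\frac1{|I|}\int_{I\setminus\Omega_{k+1}}g\Big)\chi_{I^+}.
$$
The sets $I\setminus\Omega_{k+1}$ are pairwise disjoint, and by \eqref{plus} so are the cubes $I^+$. Each $I\cup I^+$ lies in a cube of side $2\ell(I)$. Hence $Sf\le2^nMf$ and $S^*g\le2^nMg$. Since $\int g\,Sf=\int f\,S^*g$ and $X''=X$, either of $(i)$ and $(ii)$ implies $\|Sf\|\le C\|f\|$.

For a finitely supported sequence $y\ge0$ define
\begin{equation}\label{test}
f_y=\sum_{k\ge1}\big(y_km_k^{-1/p}\big)^{1/r}\chi_{\Omega_k^+}.
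\end{equation}
By \eqref{plus} we have $\|f_y\|_{L^s}^r=\|y\|_{\ell^p}$ and $(\Ce f_y^r)_k=\sum_{j>k}(m_j/m_k)^{1/q}y_j$. As $m_j/m_k\le L_j^{-n}2^{-(j-k-1)}$ for $j>k$, it follows that
\begin{equation}\label{small}
\|\Ce f_y^r\|_{\ell^1}\le C\|y\|_{\ell^\infty}\sum_jL_j^{-n/q}\le C\|y\|_{\ell^\infty}.
\end{equation}
Consequently $\|f_y\|^r\le C\|y\|_{\ell^p}$. On the other hand, $(Sf_y)^r=y_km_k^{-1/p}$ on $\Omega_k\setminus\Omega_{k+1}$, a set of measure at least $m_k/2$. Therefore
\begin{equation}\label{large}
\big(\Ce(Sf_y)^r\big)_k\ge y_k/2\qquad\text{for all }k\ge1 .
\end{equation}
We conclude that $\|y\|_Y\le2\|Sf_y\|^r\le C\|f_y\|^r\le C\|y\|_{\ell^p}$. The Fatou property of $Y$ gives $(iii)$.
\end{proof}

\begin{remark}
If the second term in \eqref{norm} is multiplied by $\delta>0$, the space stays the same, and \eqref{Abound} holds with $1+\delta\Gamma$ in place of $1+\Gamma$. So after an equivalent renorming $[X]$ is as close to $1$ as we wish.
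\end{remark}

\section{The Musielak--Orlicz case}

For the usual double phase function, in which the coefficient multiplies the higher power, a Muckenhoupt-type condition does give the boundedness of $M$, as was shown by Adamadze, Diening, Kopaliani and Ok \cite{ADKO}. In our example the coefficient multiplies the lower power. For a space $X$ let
$$
\rho_X(N)=\sup\{\|Mf\|_X:\ \|f\|_X\le1,\ |f|\text{ takes at most $N$ nonzero values}\}.
$$

\begin{theorem}\label{thm:MO}
Let $n\ge1$, $1<r<s<\infty$ and $q=s/(s-r)$. Let $a\in L^1(\R^n)$ be the function \eqref{a}, and put
$$
\varphi(x,t)=t^s+a(x)t^r .
$$
Then $\varphi$ and its conjugate satisfy the $\Delta_2$-condition, and $L^\varphi$ is $r$-convex, $s$-concave and belongs to $\A$. However, $M$ is bounded neither on $L^\varphi$ nor on $(L^\varphi)'$. Moreover,
\begin{equation}\label{sharp}
cN^{1/r-1/s}\le\rho_{L^\varphi}(N)\le CN^{1/r-1/s}\qquad\text{for all }N\ge1 .
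\end{equation}
\end{theorem}

\begin{proof}
For $\lambda\ge1$ we have $\lambda^r\varphi(x,t)\le\varphi(x,\lambda t)\le\lambda^s\varphi(x,t)$, which gives both $\Delta_2$-conditions. By Theorem \ref{thm:basic}(c), $L^\varphi=X_{r,s}(\ell^1)$. The space $\ell^1$ is $p$-concave and does not contain $\ell^p$. So all statements except \eqref{sharp} follow from Theorems \ref{thm:basic} and \ref{thm:ces}.

The upper bound in \eqref{sharp} is \eqref{upper2}. For the lower bound let $f_N$ be the function \eqref{test} with $y_k=1$ for $k\le N$ and $y_k=0$ for $k>N$. It takes $N$ nonzero values. With $a_N=\sum_{k\le N}h_k\chi_{\Omega_k}$, the estimates \eqref{small}, \eqref{large} and $Sf_N\le2^nMf_N$ give
\begin{equation}\label{fN}
\|f_N\|_{L^s}^r=N^{1/p},\qquad\int f_N^r\,a\le C,\qquad\int(Mf_N)^ra_N\ge cN .
\end{equation}
Hence $\|f_N\|_{L^\varphi}\le CN^{1/s}$ and $\|Mf_N\|_{L^\varphi}\ge cN^{1/r}$.
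\end{proof}

Together, Theorems \ref{thm:upper} and \ref{thm:MO} answer Diening's problem for every pair of exponents.

\begin{corollary}\label{cor:dich}
Let $1<r\le s<\infty$. Condition $\A$ implies the boundedness of $M$ on all $r$-convex and $s$-concave spaces on $\R^n$ if and only if $r=s$. The same is true within the class of Musielak--Orlicz spaces. In both classes the exponent $1/r-1/s$ in \eqref{upper2} is the best possible.
\end{corollary}

\begin{remark}
The space $Z=L^p\cap L^1(a)=X_{1,p}(\ell^1)$ belongs to $\A$, so $M$ is of weak type on $Z$. Its $r$-convexification is $X_{r,pr}(\ell^1)$, on which $M$ is unbounded for every $r\ge1$. Thus, in contrast to the case $Z=L^1(w)$, a weak type inequality on $Z$ cannot be interpolated with the bound on $L^\infty$ to give a strong inequality on any convexification of $Z$. We make no claim about weighted variable Lebesgue spaces, to which our construction does not apply.
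\end{remark}

\section{Application to John--Nirenberg spaces}

Let $\omega(f,Q)=\av{|f-\av{f}_Q|}_Q$ and $1<q<\infty$. The space $JN_q$, introduced together with $BMO$ by John and Nirenberg \cite{JN61}, consists of all $f\in L^1_{\rm loc}(\R^n)$ with
$$
\|f\|_{JN_q}=\sup_\pi\Big(\sum_{Q\in\pi}\omega(f,Q)^q|Q|\Big)^{1/q}<\infty .
$$
It contains $L^q$, and Dafni, Hyt\"onen, Korte and Yue \cite{DHKY18} showed that the inclusion is proper. Bennett, DeVore and Sharpley \cite{BDS81} proved that $M$ maps a $BMO$ function into $BMO$ unless its maximal function is identically infinite. Kinnunen and Myyryl\"ainen \cite{KM23} proved that the dyadic maximal operator is bounded on the dyadic version of $JN_q$. For $JN_q$ itself the corresponding question was left open, and so was the question for singular integrals (see \cite{KM23} and the survey \cite{TYY21}). The function \eqref{a} answers both. Let $R_1$ be the first Riesz transform, which for $n=1$ is the Hilbert transform.

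\begin{theorem}\label{thm:JN}
Let $n\ge1$ and $1<q<\infty$. The function $a$ belongs to $JN_q$. The functions $Ma$ and $R_1a$ belong to $L^t$ for $1<t<q$, but neither of them belongs to $JN_q$.
\end{theorem}

\begin{proof}
The terms of \eqref{a} with $k<k(Q)$ are constant on $Q$. So for $Q\in\pi$ the number $\omega(a,Q)$ is at most twice the value of $H_\pi$ on $Q$. By Proposition \ref{prop:H}, $\|a\|_{JN_q}\le2\Gamma$.

Let $V$ be $M$ or $R_1$, and fix $1<t<q$. Both operators are bounded on $L^t$, and $a\in L^t$. We claim that there is $\kappa>0$ such that for $I\in\I_k$
\begin{equation}\label{osc}
\omega(V\chi_{\Omega_k},I^+)\ge\kappa-C/L_k .
\end{equation}

First, $\kappa=\omega(V\chi_I,I^+)$ does not depend on $I$, by translation and dilation invariance. To see that $\kappa>0$ take $I=[0,1)^n$. If $x\in I^+$ and $x_1=1+\tau$, then $1-\tau\le M\chi_I(x)\le1/(1+\tau)$, so $M\chi_I$ is not a.e.\ constant on $I^+$. The function $R_1\chi_I$ is real analytic and nonzero in the half-space $x_1>1$, and it tends to zero at infinity. So it is not constant on $I^+$ either.

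Second, the distance from $I^+$ to $\Omega_k\setminus I$ is at least $d_k/3$. By Lemma \ref{lem:geo}(a), a cube $Q$ meeting both sets has $\av{\chi_{\Omega_k}}_Q\le(7/L_k)^n<2^{-n}$, whereas $M\chi_I\ge2^{-n}$ on $I^+$. Hence $M\chi_{\Omega_k}=M\chi_I$ on $I^+$. For the Riesz transform, differentiation of the kernel gives $|\nabla R_1\chi_{\Omega_k\setminus I}|\le C/d_k$ on $I^+$. Hence $\omega(R_1\chi_{\Omega_k\setminus I},I^+)\le C\ell_k/d_k=C/L_k$. This proves \eqref{osc}.

Now write $a=u_k+h_k\chi_{\Omega_k}+v_k$, where $u_k$ is the sum of the earlier terms in \eqref{a} and $v_k$ is the sum of the later ones. We have
$$
\|u_k\|_{L^\infty}\le Ch_kL_k^{-n/q}
$$
and
$$
\av{|Vv_k|}_{\Omega_k^+}\le Cm_k^{-1/t}\|v_k\|_{L^t}\le Ch_kL_{k+1}^{-n(1/t-1/q)} .
$$
Moreover,
$$
\omega(Va,I^+)\ge h_k\,\omega(V\chi_{\Omega_k},I^+)-C\|u_k\|_{L^\infty}-2\av{|Vv_k|}_{I^+}.
$$
For $V=M$ this follows from $|Ma-h_kM\chi_{\Omega_k}|\le\|u_k\|_{L^\infty}+Mv_k$. For $V=R_1$ it follows from linearity and the boundedness of $R_1\colon L^\infty\to BMO$. Averaging over $I\in\I_k$ and using \eqref{osc} we get, for all large $k$,
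$$
\frac1{m_k}\sum_{I\in\I_k}\omega(Va,I^+)\,|I^+|\ge\frac\kappa2\,h_k .
$$
By the H\"older inequality, $\sum_{I\in\I_k}\omega(Va,I^+)^q|I^+|\ge(\kappa/2)^q$. The cubes $I^+$ of all generations form one packing, so $\|Va\|_{JN_q}=\infty$.
\end{proof}

\section{Appendix}

The coefficient in Theorem \ref{thm:MO} is unbounded and discontinuous. Neither feature is essential.

\begin{theorem}\label{thm:smooth}
Let $1<r<s<\infty$. There is a function $0\le b\in C^\infty(\R^n)$, vanishing at infinity and with all derivatives bounded, such that for $\psi(x,t)=t^s+b(x)t^r$ the space $L^\psi$ belongs to $\A$ and $M$ is unbounded on $L^\psi$.
\end{theorem}

\begin{proof}
Let $p=s/r$ and $q=p'$. For a locally integrable $b\ge0$ put
$$
D(b)=\sup_\pi\Big(\sum_{Q\in\pi}\big(\av{b}_Q-\essinf_Qb\big)^q|Q|\Big)^{1/q}.
$$
If $D(b)<\infty$, then $L^\psi=L^s\cap L^r(b)$ belongs to $\A$, because
$$
\int(T_\pi f)^rb\le\int|f|^r\,T_\pi b\le\int|f|^rb+D(b)\|f\|_{L^s}^r .
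$$
The functional $D$ is positively homogeneous and countably subadditive. It is invariant under the maps $b\mapsto\lambda^{-n/q}b((\cdot-z)/\lambda)$, where $\lambda>0$ and $z\in\R^n$. By translation invariance and the Minkowski inequality, it does not increase under convolution with a probability density. Proposition \ref{prop:H} gives $D(a_N)\le\Gamma$.

The functions $f_N$ and $Mf_N$ in \eqref{fN} are bounded. So a sufficiently fine mollification $b_N\in C_c^\infty$ of $a_N$ satisfies $D(b_N)\le\Gamma$ and, with new constants independent of $N$,
$$
\|f_N\|_{L^s}^r=N^{1/p},\qquad\int f_N^r\,b_N\le C,\qquad\int(Mf_N)^rb_N\ge cN .
$$
These relations are preserved if we replace $b_N$ by $\lambda^{-n/q}b_N((\cdot-z)/\lambda)$ and $f_N$ by $\lambda^{-n/s}f_N((\cdot-z)/\lambda)$. Choose $\lambda=\lambda_N$ so large that the derivatives of $b_N$ of orders $0,\dots,N$ are bounded by $1$. Then choose $z=z_N$ so that the compact sets $\operatorname{supp}b_N\cup\operatorname{supp}f_N$ are pairwise disjoint and tend to infinity.

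Put $b=\sum_{j\ge1}j^{-2}b_{2^j}$. This function has the required regularity, and $D(b)<\infty$. For $N=2^j$ we have $\|f_N\|_{L^\psi}^r\le CN^{1/p}$ and $\|Mf_N\|_{L^\psi}^r\ge cj^{-2}N$. Since $p>1$, the operator $M$ is unbounded on $L^\psi$.
\end{proof}

\begin{thebibliography}{DHKY18}

\bibitem[ADKO]{ADKO} D. Adamadze, L. Diening, T. Kopaliani and J. Ok, {\it Double phase meets Muckenhoupt}, preprint.

\bibitem[BDS81]{BDS81} C. Bennett, R. A. DeVore and R. Sharpley, {\it Weak-$L^\infty$ and BMO}, Ann. of Math. 113 (1981), 601--611.

\bibitem[Be96]{Be96} G. Bennett, {\it Factorizing the classical inequalities}, Mem. Amer. Math. Soc. 120 (1996), no. 576.

\bibitem[CR13]{CR13} G. P. Curbera and W. J. Ricker, {\it A feature of averaging}, Integral Equations Operator Theory 76 (2013), 447--449.

\bibitem[DHKY18]{DHKY18} G. Dafni, T. Hyt\"onen, R. Korte and H. Yue, {\it The space $JN_p$: nontriviality and duality}, J. Funct. Anal. 275 (2018), 577--603.

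\bibitem[Di05]{Di05} L. Diening, {\it Maximal function on Musielak--Orlicz spaces and generalized Lebesgue spaces}, Bull. Sci. Math. 129 (2005), 657--700.

\bibitem[DHHR11]{DHHR11} L. Diening, P. Harjulehto, P. H\"ast\"o and M. R\r{u}\v{z}i\v{c}ka, {\it Lebesgue and Sobolev Spaces with Variable Exponents}, Lecture Notes in Math. 2017, Springer, 2011.

\bibitem[JN61]{JN61} F. John and L. Nirenberg, {\it On functions of bounded mean oscillation}, Comm. Pure Appl. Math. 14 (1961), 415--426.

\bibitem[KT82]{KT82} R. Kerman and A. Torchinsky, {\it Integral inequalities with weights for the Hardy maximal function}, Studia Math. 71 (1982), 277--284.

\bibitem[KM23]{KM23} J. Kinnunen and K. Myyryl\"ainen, {\it Dyadic John--Nirenberg space}, Proc. Roy. Soc. Edinburgh Sect. A 153 (2023), 1--18.

\bibitem[Le26]{Le26} A. K. Lerner, {\it Dual boundedness of the maximal operator on concave Banach function spaces}, arXiv:2608.01140.

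\bibitem[LN19]{LN19} A. K. Lerner and F. Nazarov, {\it Intuitive dyadic calculus: the basics}, Expo. Math. 37 (2019), 225--265.

\bibitem[LP07]{LP07} A. K. Lerner and C. P\'erez, {\it A new characterization of the Muckenhoupt $A_p$ weights through an extension of the Lorentz--Shimogaki theorem}, Indiana Univ. Math. J. 56 (2007), 2697--2722.

\bibitem[LM15]{LM15} K. Le\'snik and L. Maligranda, {\it Abstract Ces\`aro spaces. Duality}, J. Math. Anal. Appl. 424 (2015), 932--951.

\bibitem[LT79]{LT79} J. Lindenstrauss and L. Tzafriri, {\it Classical Banach Spaces II. Function Spaces}, Springer, 1979.

\bibitem[Mu72]{Mu72} B. Muckenhoupt, {\it Weighted norm inequalities for the Hardy maximal function}, Trans. Amer. Math. Soc. 165 (1972), 207--226.

\bibitem[Ni24]{Ni24} Z. Nieraeth, {\it The Muckenhoupt condition}, arXiv:2405.20907.

\bibitem[SS24]{SS24} A. Santacruz Hidalgo and G. Sinnamon, {\it Core decreasing functions}, J. Funct. Anal. 287 (2024).

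\bibitem[Si03]{Si03} G. Sinnamon, {\it Transferring monotonicity in weighted norm inequalities}, Collect. Math. 54 (2003), 181--216.

\bibitem[St69]{St69} E. M. Stein, {\it Note on the class $L\log L$}, Studia Math. 32 (1969), 305--310.

\bibitem[TYY21]{TYY21} J. Tao, D. Yang and W. Yuan, {\it A survey on function spaces of John--Nirenberg type}, Mathematics 9 (2021), article 2264.

\end{thebibliography}

\end{document}
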